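\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\def\F{{\mathbb F}}
\def\Fq{{\mathbb F}_q}
\def\Fp{{\mathbb F}_p}
\def\dd{\mathbf{d}}

\title[Splitting flags and linear generators]{Splitting Flags and Linear Generators That Are Optimal in All Dimensions at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a linear operator on an $n$-dimensional vector space $V$ over a finite field of characteristic $p$. We prove that every $T$-splitting subspace, of dimension $m$ say, lies in a complete flag $(W_i)$ such that $V=W_{d_0}\oplus TW_{d_1}\oplus T^2W_{d_2}\oplus\cdots$ for every composition of $n$, of any length, with $d_j\geq m$ and $p^j\mid d_j$. As a consequence we obtain, for each primitive polynomial of degree $n$, one explicit linear pseudorandom number generator of maximal period whose overlapping $s$-tuples form a $(t_s,n,s)$-net for all $s$ simultaneously, with $t_s$ bounded independently of $n$. Over a prime field, a single generator attains the order of Roth's lower bound for the $L_2$ discrepancy in all dimensions at once. The main tool is a linear map on polynomials that trades a separable substitution for the Frobenius map.
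\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. Everywhere below, $V$ is a vector space of dimension $n$ over $\Fq$ and $T$ is a linear operator on $V$. A \emph{flag} is a chain $W_0\subset W_1\subset\cdots\subset W_n$ of subspaces with $\dim W_i=i$. If $n=md$, an $m$-dimensional subspace $W$ is called \emph{$T$-splitting} when $V=W\oplus TW\oplus\cdots\oplus T^{d-1}W$. We study the following refinement of this notion.

\begin{Def}
Let $\dd=(d_0,\ldots,d_{s-1})$ be a tuple of nonnegative integers with sum $|\dd|\leq n$. A flag is \emph{$\dd$-independent} if
$$
\dim\left(W_{d_0}+TW_{d_1}+\cdots+T^{s-1}W_{d_{s-1}}\right)=|\dd|.
$$
The \emph{defect} $t_s$ of the flag is the least integer $t\geq 0$ such that the flag is $\dd$-independent for every $s$-tuple $\dd$ with $|\dd|\leq n-t$.
\end{Def}

Niederreiter \cite{N95} asked for the number of splitting subspaces when the characteristic polynomial of $T$ is primitive. The answer is contained in the work of Bender, Coley, Robbins and Rumsey \cite{BCRR}, and was also obtained by Chen and Tseng \cite{CT}. For arbitrary $T$, Aggarwal and Ram \cite{AR} showed that the number is determined by the similarity class type and is polynomial in $q$. Ram \cite{Ram} then gave a formula for it in terms of $q$-Whittaker functions. The enumeration is therefore complete, and this paper takes up the problem it was meant to serve, namely the construction of good pseudorandom number generators.

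Suppose the characteristic polynomial of $T$ is primitive, and put $P=q^n-1$. Choose a basis $w_1,\ldots,w_n$ whose first $i$ vectors span $W_i$ for each $i$, and a nonzero functional $\xi\in V^*$. Identify $\Fq$ with the set of digits $\{0,\ldots,q-1\}$, matching zero with zero. The associated \emph{linear generator} is the sequence of period $P$ given by
\begin{equation}\label{eq:gen}
x_k=\sum_{i=1}^n \xi(T^kw_i)\,q^{-i}\qquad (k\geq 0).
\end{equation}
The serial test in dimension $s$ examines the discrepancy function
$$
\Delta_s(z_0,\ldots,z_{s-1})=\frac1P\,\#\{0\leq k<P: x_{k+j}<z_j \mbox{ for } 0\leq j<s\}-z_0\cdots z_{s-1}
$$
on $[0,1]^s$. Together with the origin, the points $(x_k,\ldots,x_{k+s-1})$ form a digital net with generating matrices $I,B,\ldots,B^{s-1}$, where $B$ is the matrix that advances the digit vector. The $t$-value of this net is the defect $t_s$. If $W_m$ is splitting, the first $m$ digits obey a recurrence of Niederreiter's multiple-recursive matrix method. Thus a splitting subspace controls one dimension at one resolution, while the defects control all dimensions and resolutions.

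One wants a \emph{single} generator that is good in every dimension. In Markov chain quasi-Monte Carlo, for instance, no dimension can be fixed in advance, and the consistency theorems ask for complete uniform distribution \cite{CDO}. Kajiura, Matsumoto and Suzuki \cite{KMS} set out to find a matrix $B$ of maximal period with small $t$-value over a wide range of $s$. What they found was an obstruction: $t_3>0$ whenever $q=2$ and $n\geq 3$. For $s=2$, continued fractions give optimal generators \cite{MS,TF}, and Harase \cite{H1,H2} has tabulated good generators for small $n$. For $s\geq 3$, the published general existence theorems that we know of rest on averaging. They give $t$-values of order $(s-1)\log_q n$ and bounds for $\|\Delta_s\|_\infty$ of order $n^s/q^n$; see \cite[Ch.~9]{N92} and \cite{N95,LLNS}.

Our main results remove the growth of $t_s$ with $n$, for all $s$ at the same time.

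\begin{Thm}\label{th:flag}
Every $m$-dimensional $T$-splitting subspace $W$ is the term $W_m$ of a flag which is $\dd$-independent for every tuple $\dd$, of any length, such that
$$
|\dd|\leq n,\qquad d_j\geq m\quad\mbox{and}\quad p^j\mid d_j\quad\mbox{for all } j.
$$
\end{Thm}

\begin{Thm}\label{th:gen}
For every primitive polynomial $f$ of degree $n$ over $\Fq$ there is an explicit linear generator with characteristic polynomial $f$ such that, simultaneously for all $s\geq 1$,
$$
t_s\leq\frac{p^s-1}{p-1}\qquad\mbox{and}\qquad \|\Delta_s\|_\infty\leq C(q,s)\,\frac{n^{s-1}}{q^n}.
$$
For each $\varepsilon>0$ there is also one with $t_s\leq C(p,\varepsilon)(1+\varepsilon)^s$ for all $s\geq 1$.
\end{Thm}

If the output has $2n$ digits, each still a linear function of the state, we can reach the exact order of the smallest possible $L_2$ discrepancy.

\begin{Thm}\label{th:roth}
Let $q=p$. For every primitive polynomial $f$ of degree $n$ there is an explicit linear generator with characteristic polynomial $f$ and $2n$ output digits such that, simultaneously for all $s\geq 1$ and $1\leq\rho<\infty$,
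$$
\|\Delta_s\|_{L_\rho}\leq C(p,s,\rho)\,\frac{n^{(s-1)/2}}{p^n}.
$$
\end{Thm}

By Roth's theorem \cite{Roth}, every set of $P$ points in $[0,1)^s$ has $L_2$ discrepancy at least $c_s(\log P)^{(s-1)/2}/P$. In each dimension, therefore, no point set whatever improves on the generator of Theorem~\ref{th:roth} in this norm by more than a constant factor.

The difficulty in treating all dimensions together is visible in two classical constructions. Faure's generating matrices \cite{Faure} are the powers of one matrix, that of the substitution $x\mapsto x+1$. This substitution has order $p$, and every automorphism of a function field in one variable over $\Fq$ has finite order too. Niederreiter's sequences \cite{N88} come from pairwise coprime polynomials and exist in every dimension, but their matrices are not in general the powers of one matrix. In Section~\ref{sec:frob} we obtain both properties from a linear map that is not a ring homomorphism. Section~\ref{sec:step} supplies the bases through which this map is transferred to an arbitrary operator. The flags are constructed in Section~\ref{sec:flags} and the generators in Section~\ref{sec:gen}. Section~\ref{sec:obs} extends the obstruction of \cite{KMS} to every finite field.

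\section{Step Bases}\label{sec:step}

The bases in this section are an instance of the canonical form under feedback used in control theory \cite{Bru}. Modulo a small subspace, they turn $T$ into a shift.

\begin{Def}
Let $1\leq m\leq n$, and let $u_1,\ldots,u_n$ be a basis of $V$. Write $W$ for the span of $u_1,\ldots,u_m$, and put $u_i=0$ for $i>n$. The basis is an \emph{$m$-step basis} for $T$, with \emph{head} $W$, if
$$
Tu_i-u_{i+m}\in W\qquad(1\leq i\leq n).
$$
\end{Def}

\begin{Lem}\label{lem:split}
Every $m$-dimensional $T$-splitting subspace $W$ is the head of an $m$-step basis.
\end{Lem}

\begin{proof}
Let $n=md$ and let $u_1,\ldots,u_m$ be a basis of $W$. For $1\leq i\leq m$ write $T^du_i=\sum_{j=0}^{d-1}T^jv_{i,j}$ with $v_{i,j}\in W$, and define
$$
u_{i+km}=T^ku_i-\sum_{j=1}^{k}T^{k-j}v_{i,d-j}\qquad(0\leq k\leq d).
$$
Then $u_{i+dm}=0$, and $Tu_{i+km}-u_{i+(k+1)m}=v_{i,d-k-1}\in W$ for $k<d$. The vectors $u_1,\ldots,u_n$ arise from the basis $\{T^ku_i: i\leq m,\ k<d\}$ by a unitriangular change, so they form a basis.
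\end{proof}

\begin{Lem}\label{lem:cyclic}
A cyclic operator has an $m$-step basis for each $1\leq m\leq n$.
\end{Lem}

\begin{proof}
A cyclic vector spans a splitting subspace, so Lemma~\ref{lem:split} gives a $1$-step basis $y_1,\ldots,y_n$. Cut this list into $m$ consecutive blocks, the $i$th having $\lfloor (n-i)/m\rfloor+1$ terms, and rename the terms of the $i$th block $u_i,u_{i+m},u_{i+2m},\ldots$ in order. The span $W$ of the first terms of the blocks contains $y_1$. Modulo $y_1$, the operator $T$ sends each term of a block to the next one, and sends the last term either to the first term of the next block or to zero. This is the required property.
\end{proof}

\section{A Frobenius Substitution}\label{sec:frob}

Let $a=x^p-x+1$, and denote its iterates by $a_0=x$ and $a_{j+1}=a_j\circ a$. Thus $a_j\in\Fp[x]$ has degree $p^j$. The polynomials $x^ia^k$ with $0\leq i<p$ and $k\geq 0$ are monic, one of each degree, so they form a basis of $\Fq[x]$.

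\begin{Def}
Let $M$ be the $\Fq$-linear operator on $\Fq[x]$ given by
$$
M(x^ia^k)=x^{i+pk}\qquad(0\leq i<p,\ k\geq 0).
$$
\end{Def}

\begin{Lem}\label{lem:M}
The operator $M$ is bijective and preserves degrees. For $H\in\Fp[x]$ and $\psi\in\Fq[x]$,
$$
H^p\mid M\psi\iff (H\circ a)\mid\psi.
$$
\end{Lem}

\begin{proof}
The first assertion holds because $M$ is unitriangular with respect to degree. On the basis $x^ia^k$ one sees that $M(a\psi)=x^pM\psi$. Since the coefficients of $H$ lie in $\Fp$, it follows that
$$
M\big((H\circ a)\psi\big)=H(x^p)\,M\psi=H^p\,M\psi.
$$
Hence the bijection $M$ carries the ideal generated by $H\circ a$ onto the ideal generated by $H^p$.
\end{proof}

The exponent $p$ is what allows the lemma to be iterated. If $H$ is itself a $p$th power then so is $H\circ a$, and the lemma applies to it again.

\begin{Def}
A list $g_1,\ldots,g_\ell$ of monic polynomials in $\Fp[x]$ of a common degree $e\geq 1$ is \emph{admissible} if the polynomials $g_i\circ a_j$ $(1\leq i\leq\ell,\ j\geq 0)$ are pairwise coprime.
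\end{Def}

\begin{Lem}\label{lem:adm}
The list consisting of $x$ alone is admissible. Admissible lists of every length exist.
\end{Lem}

\begin{proof}
Let $\mathrm{Tr}$ be the trace from $\F_{p^e}$ to $\Fp$. We claim that distinct monic irreducible polynomials $g_1,\ldots,g_\ell$ of degree $e$ are admissible if their roots have trace different from $\mathrm{Tr}(1)$. Suppose $\theta$ is a common root of $g_i\circ a_j$ and $g_{i'}\circ a_{j'}$, where $j\leq j'$. Then $\eta=a_j(\theta)$ is a root of $g_i$, so it lies in $\F_{p^e}$, and $a_{j'-j}(\eta)$ is a root of $g_{i'}$. Every element of $a(\F_{p^e})$ has trace $\mathrm{Tr}(1)$. Therefore $j=j'$, and then $i=i'$. This proves the claim.

The claim covers $g_1=x$. In general, at least $p^e/2$ elements of $\F_{p^e}$ have trace different from $\mathrm{Tr}(1)$, and at most $2p^{e/2}$ elements lie in proper subfields. So at least $(p^e/2-2p^{e/2})/e$ polynomials are available, and this number tends to infinity with $e$.
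\end{proof}

The next lemma follows one polynomial through a succession of divisions and applications of $M$.

\begin{Lem}\label{lem:track}
Let $r\geq 1$. For $0\leq j<s$ let $\gamma_j\in\Fp[x]$ be monic, let $\epsilon_j\in\{0,1\}$, and put $c_j=\epsilon_0+\cdots+\epsilon_{j-1}$. Suppose that the polynomials $\gamma_j\circ a_{c_j}$ are pairwise coprime, and that $k_j\geq r$ is a multiple of $p^{c_j}$. For $\psi_0\in\Fq[x]$ the following are equivalent.
\begin{enumerate}
\item For $j=0,\ldots,s-1$ in turn, $\gamma_j^{k_j}$ divides $\psi_j$, where $\psi_{j+1}=M^{\epsilon_j}(\psi_j/\gamma_j^r)$.
\item The polynomial $G=\prod_{j=0}^{s-1}(\gamma_j\circ a_{c_j})^{k_j/p^{c_j}}$ divides $\psi_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. Both conditions imply $\gamma_0^{k_0}\mid\psi_0$, so we may assume this. Then $\psi_1$ is defined.

For $j\geq 1$ put $c_j'=c_j-\epsilon_0$. The polynomials $\gamma_j\circ a_{c_j'}$ are pairwise coprime, because composing a common factor with $a_{\epsilon_0}$ would contradict the hypothesis. Let
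$$
H=\prod_{j=1}^{s-1}(\gamma_j\circ a_{c_j'})^{k_j/p^{c_j}}\in\Fp[x],\qquad\mbox{so that}\qquad G=\gamma_0^{k_0}\cdot(H\circ a_{\epsilon_0}).
$$
By the inductive hypothesis, the conditions in (1) with $j\geq 1$ hold if and only if $H^{p^{\epsilon_0}}$ divides $\psi_1$. This is equivalent to the divisibility of $\psi_0/\gamma_0^r$ by $H\circ a_{\epsilon_0}$, trivially if $\epsilon_0=0$ and by Lemma~\ref{lem:M} if $\epsilon_0=1$. As $H\circ a_{\epsilon_0}$ is coprime to $\gamma_0$, the last condition holds if and only if $G\mid\psi_0$.
\end{proof}

\begin{Rem}
Iterating Lemma~\ref{lem:M} shows that $x^{p^jk}$ divides $M^j\psi$ exactly when $a_j^k$ divides $\psi$. So the powers $I,M,M^2,\ldots$ of one unitriangular matrix detect divisibility by the pairwise coprime polynomials $a_0,a_1,a_2,\ldots$, as the generating matrices of a Niederreiter sequence do. The divisions in Lemma~\ref{lem:track} are there so that the characteristic polynomial can be prescribed.
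\end{Rem}

\section{Construction of Splitting Flags}\label{sec:flags}

We prove one theorem that contains Theorem~\ref{th:flag} and both bounds on the defects. The case $\ell=e=1$, $g_1=x$ already shows the whole argument.

\begin{Thm}\label{th:main}
Let $g_1,\ldots,g_\ell$ be admissible of degree $e$, let $r\geq 1$, and put $h=\ell e$ and $m=hr$. Suppose $T$ has an $m$-step basis with head $W$. Then there is a flag with $W_m=W$ which is $\dd$-independent for every tuple $\dd$, of any length, such that
$$
|\dd|\leq n,\qquad d_j\geq m\quad\mbox{and}\quad hp^{\lceil j/\ell\rceil}\mid d_j\quad\mbox{for all } j.
$$
\end{Thm}

\begin{proof}
We first set up a polynomial model. In $E=\Fq[x]^\ell$ consider the subspaces
$$
E_k=\{\phi:\deg\phi_i<ek\mbox{ for all }i\},\qquad J_k=\{\phi: g_i^k\mid\phi_i\mbox{ for all }i\}.
$$
Then $E=E_k\oplus J_k$ and $\dim E_k=hk$. Define a linear bijection $S:J_r\to E$ by
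$$
S(\phi_1,\ldots,\phi_\ell)=\left(M(\phi_\ell/g_\ell^r),\ \phi_1/g_1^r,\ \ldots,\ \phi_{\ell-1}/g_{\ell-1}^r\right).
$$
Since $M$ preserves degrees, $S^{-1}E_k=E_{k+r}\cap J_r$, and hence $E_{k+r}=E_r\oplus S^{-1}E_k$.

Choose a basis $b_1,\ldots,b_m$ of $E_r$ whose first $hk$ terms span $E_k$ for each $k\leq r$, and extend it by $b_{i+m}=S^{-1}b_i$. By induction on $k$, the vectors $b_1,\ldots,b_{hk}$ form a basis of $E_k$ for every $k$. Let $L$ be the span of $b_1,\ldots,b_n$. Then
\begin{equation}\label{eq:contain}
E_k\subseteq L\qquad\mbox{whenever } hk\leq n.
\end{equation}

Next we identify $V^*$ with $L$. Let $u_1,\ldots,u_n$ be the given step basis, and define an isomorphism $\Phi:V^*\to L$ by
$$
\Phi(\xi)=\sum_{i=1}^n\xi(u_i)\,b_i.
$$
The vectors $b_i$ with $i>m$ lie in $J_r$. So $\Phi(\xi)\in J_r$ if and only if $\xi$ vanishes on $W$. For such $\xi$ we have $\xi(Tu_i)=\xi(u_{i+m})$, which gives
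\begin{equation}\label{eq:inter}
\Phi(\xi T)=\sum_{i=1}^{n-m}\xi(u_{i+m})\,b_i=S\,\Phi(\xi).
\end{equation}

For $hk\leq n$, let $W_{hk}$ be the subspace of $V$ whose annihilator is $\Phi^{-1}(L\cap J_k)$. By \eqref{eq:contain} we have $L=E_k\oplus(L\cap J_k)$, so $\dim W_{hk}=hk$. These subspaces form a chain with $W_m=W$. Refine the chain to a flag in any way.

Now let $\dd=(hk_0,\ldots,hk_{s-1})$ be as in the statement, and put $K=\sum_jk_j$. A functional $\xi$ annihilates $U=\sum_jT^jW_{d_j}$ if and only if $\Phi(\xi T^j)\in J_{k_j}$ for all $j<s$. Each $k_j$ is at least $r$, so \eqref{eq:inter} applies at every step. The annihilator of $U$ is therefore $\Phi^{-1}(L\cap Z)$, where
$$
Z=\{\phi\in E:\ \phi\in J_{k_0},\ S\phi\in J_{k_1},\ \ldots,\ S^{s-1}\phi\in J_{k_{s-1}}\}.
$$

To find $Z$, follow the component $\phi_i$ under the iterates of $S$, reading positions modulo $\ell$. After $j$ steps it occupies position $i+j$. The conditions imposed on it are those of Lemma~\ref{lem:track}(1), with $\gamma_j=g_{i+j}$ and with $\epsilon_j=1$ exactly when $\ell\mid i+j$. Here $c_j\leq\lceil j/\ell\rceil$, so $p^{c_j}\mid k_j$. Also $c_{j+\ell}=c_j+1$, so the pairs $(i+j\bmod\ell,\ c_j)$ are distinct, and the polynomials $\gamma_j\circ a_{c_j}$ are pairwise coprime by admissibility. The lemma yields
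$$
Z=G_1\Fq[x]\times\cdots\times G_\ell\Fq[x]
$$
for certain polynomials $G_i$, each of degree $eK$. Thus $E=E_K\oplus Z$. Since $hK=|\dd|\leq n$, it follows from \eqref{eq:contain} that $L=E_K\oplus(L\cap Z)$. Hence $\dim U=\dim E_K=|\dd|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flag}]
Apply Lemma~\ref{lem:split} and Theorem~\ref{th:main} with $\ell=e=1$, $g_1=x$ and $r=m$.
\end{proof}

\begin{Cor}\label{cor:defect}
Let $T$ be cyclic. There is a flag with $t_s\leq(p^s-1)/(p-1)$ for all $s$. For each $\varepsilon>0$ there is a flag with $t_s\leq C(p,\varepsilon)(1+\varepsilon)^s$ for all $s$.
\end{Cor}

\begin{proof}
Take an admissible list of length $\ell$ and degree $e$, and let $h=\ell e$. We claim that some flag satisfies
\begin{equation}\label{eq:defect}
t_s\leq h\sum_{j=0}^{s-1}p^{\lceil j/\ell\rceil}\qquad\mbox{for all } s.
\end{equation}
If $n<h$ any flag will do, because $t_s\leq n$. Otherwise use Lemma~\ref{lem:cyclic} and Theorem~\ref{th:main} with $r=1$. Let $\dd$ be an $s$-tuple for which $n-|\dd|$ is at least the right side of \eqref{eq:defect}. Round each $d_j$ up to a positive multiple of $hp^{\lceil j/\ell\rceil}$. The new tuple has sum at most $n$, so the flag is independent for it. Independence is preserved when entries are decreased, and \eqref{eq:defect} follows.

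The choice $\ell=e=1$ gives the first bound. For the second, choose $\ell$ with $p^{1/\ell}<1+\varepsilon$. The right side of \eqref{eq:defect} is at most $hsp^{1+s/\ell}$, and $h$ depends only on $p$ and $\ell$.
\end{proof}

\section{Generators of Maximal Period}\label{sec:gen}

A multiset of $q^n$ points in $[0,1)^s$ is a \emph{$(t,n,s)$-net} in base $q$ if every box
$$
\prod_{j=0}^{s-1}\left[\nu_jq^{-d_j},(\nu_j+1)q^{-d_j}\right)\subseteq[0,1)^s
$$
with integers $\nu_j,d_j\geq 0$ and $|\dd|=n-t$ contains exactly $q^t$ of the points. The net is \emph{digital} if its points are indexed by an $n$-dimensional $\Fq$-vector space and every digit is a linear function of the index.

\begin{Prop}\label{pr:net}
For the generator \eqref{eq:gen}, the points $(x_k,\ldots,x_{k+s-1})$ with $0\leq k<P$, together with the origin, form a digital $(t_s,n,s)$-net.
\end{Prop}

\begin{proof}
By primitivity, $\xi T^k$ runs once through the nonzero elements of $V^*$. Let the origin correspond to the zero functional. Membership in a box prescribes the values of the functional on the vectors $T^jw_i$ with $i\leq d_j$. If $|\dd|=n-t_s$ these vectors are linearly independent, so exactly $q^{t_s}$ functionals qualify.
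\end{proof}

We shall use two known estimates.

\begin{Thm}\label{th:known}
\mbox{}
\begin{enumerate}
\item The discrepancy function of a $(t,n,s)$-net in base $q$ is at most $C(q,s)\,q^{t-n}n^{s-1}$ in absolute value.
\item Let $q=p$, and take a digital $(t,n,2s)$-net with $n$ digits in each coordinate. Group its coordinates in consecutive pairs, and replace each pair by the number whose digits are taken alternately from the two members. The resulting $p^n$ points in $[0,1)^s$ have $L_\rho$ discrepancy at most $C(p,s,t,\rho)\,p^{-n}n^{(s-1)/2}$ for $1\leq\rho<\infty$.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1) see \cite[Sec.~4.1]{N92}. The operation in (2) is Dick's digit interlacing \cite{Dick}. It produces an order $2$ digital $(v,n,s)$-net with $v\leq 2t+s$; see \cite[Lem.~2]{GSY}. The bound for such nets is \cite[Cor.~1.8]{Mar}.
\end{proof}

Removing the origin from a set of $P+1$ points changes the discrepancy function by at most $1/P$, which does not affect either estimate.

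\begin{proof}[Proof of Theorem~\ref{th:gen}]
An operator with characteristic polynomial $f$ is cyclic. Take a flag from Corollary~\ref{cor:defect}. It does not depend on $s$. Now apply Proposition~\ref{pr:net} and Theorem~\ref{th:known}(1) for each $s$.
\end{proof}

\begin{Rem}
Here is the first generator of Theorem~\ref{th:gen} in closed form. Let $f=z^n+f_1z^{n-1}+\cdots+f_n$, and put $b_1=1$ and $b_{i+1}=xM^{-1}b_i$. The state is a nonzero polynomial $\phi$ of degree less than $n$. The output digits are its coefficients, beginning with the constant term, and the transition is
$$
\phi\longmapsto M\left(\frac{\phi-\phi(0)}{x}\right)-\phi(0)\sum_{i=1}^nf_ib_i.
$$
Indeed, the $1$-step basis of Lemma~\ref{lem:split} satisfies $Tu_i=u_{i+1}-f_iu_1$, and $\phi=\Phi(\xi)$ has constant term $\xi(u_1)$. So the expression on the right is $\Phi(\xi T)$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{th:roth}]
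Let $(x_k)$ be the first generator of Theorem~\ref{th:gen}, and let $y_k$ be the number whose digits are taken alternately from $x_{pk}$ and $x_{pk+1}$. These digits are linear functions of the state $\xi(T^p)^k$, and they determine it. Since $f(T^p)=f(T)^p=0$ and $f$ is irreducible of degree $n$, the operator $T^p$ has characteristic polynomial $f$. Thus $(y_k)$ is a linear generator of the required kind, with period $P$.

Fix $s$. As $k$ runs through the residues modulo $P$, so does $pk$. Hence the points
$$
\left(x_{pk},\,x_{pk+1},\ x_{p(k+1)},\,x_{p(k+1)+1},\ \ldots,\ x_{p(k+s-1)},\,x_{p(k+s-1)+1}\right),
$$
together with the origin, are the projection onto $2s$ distinct coordinates of the net that Proposition~\ref{pr:net} gives in dimension $ps$. They form a digital $(t_{ps},n,2s)$-net, and $t_{ps}<p^{ps}$. Interlacing turns them into the points $(y_k,\ldots,y_{k+s-1})$ and the origin, so Theorem~\ref{th:known}(2) applies.
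\end{proof}

The construction also gives generators of every order in the multiple-recursive matrix method.

\begin{Cor}
Suppose $n=md$ and $p^{d-1}\mid m$. For the first generator of Theorem~\ref{th:gen}, the subspace $W_m$ is $T$-splitting. The vectors $\mathbf z_k\in\Fq^m$ formed by the first $m$ digits of $x_k$ satisfy a recurrence
$$
\mathbf z_{k+d}=A_0\mathbf z_k+\cdots+A_{d-1}\mathbf z_{k+d-1}
$$
with $m\times m$ matrices $A_j$, and have period $q^{md}-1$.
\end{Cor}

\begin{proof}
The flag is that of Theorem~\ref{th:main} with $\ell=e=r=1$, so it is independent for the $d$-tuple $(m,\ldots,m)$. Thus $W_m$ is splitting. Expand each $T^dw_i$ with $i\leq m$ in the basis $\{T^jw_{i'}: j<d,\ i'\leq m\}$ and apply $\xi T^k$. This gives the recurrence. The vectors $\mathbf z_k,\ldots,\mathbf z_{k+d-1}$ determine $\xi T^k$, which gives the period.
\end{proof}

\section{An Obstruction to Defect Zero}\label{sec:obs}

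The divisibility condition in Theorem~\ref{th:flag} cannot simply be dropped. For $q=2$, the last assertion of the next theorem is due to Kajiura, Matsumoto and Suzuki \cite{KMS}.

\begin{Thm}
Suppose $T$ has irreducible characteristic polynomial and $n\geq q+2$. Then no flag is $\dd$-independent for all compositions $\dd$ of $n$ into at most $q+1$ positive parts. In particular, every flag has $t_{q+1}\geq 1$.
\end{Thm}

\begin{proof}
Suppose there is such a flag. It is then independent for all tuples of at most $q+1$ positive integers with sum at most $n$. Let $w$ span $W_1$, and put $y=T^{q+1}w$. For a tuple $\dd=(d_1,\ldots,d_q)$ of positive integers write
$$
U(\dd)=TW_{d_1}+\cdots+T^qW_{d_q}.
$$
Since $T$ is invertible, the hypothesis shows that $\dim U(\dd)=|\dd|$ if $|\dd|\leq n$, and that neither $w$ nor $y$ lies in $U(\dd)$ if $|\dd|\leq n-1$. Let $\mathbf e_1,\ldots,\mathbf e_q$ denote the unit tuples.

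Let $|\dd|=n-2$. In the plane $V/U(\dd)$, the $q$ lines $U(\dd+\mathbf e_j)/U(\dd)$ are distinct, because $U(\dd+\mathbf e_i+\mathbf e_j)=V$ for $i\neq j$. None of them contains the image of $w$ or of $y$. The plane has only $q+1$ lines, so there is a scalar $c(\dd)$ with $y-c(\dd)w\in U(\dd)$.

If $\dd+\mathbf e_i=\dd'+\mathbf e_j$, then $(c(\dd)-c(\dd'))w\in U(\dd+\mathbf e_i)$, which forces $c(\dd)=c(\dd')$. Moves of this kind connect all compositions of $n-2$ into $q$ positive parts. So $c(\dd)$ has a constant value $c$.

For $|\dd|\leq n-3$ we have $U(\dd)=U(\dd+\mathbf e_1)\cap U(\dd+\mathbf e_2)$, by counting dimensions. Descending induction on $|\dd|$ now gives $y-cw\in U(1,\ldots,1)$. Hence $w,Tw,\ldots,T^qw$ span a nonzero invariant subspace of dimension at most $q+1<n$. This contradicts irreducibility.
\end{proof}

\begin{Rem}
We have not determined how fast the defects must grow with $s$ when all of them are bounded independently of $n$. The lower bound valid for arbitrary nets is linear in $s$ \cite{MV}, whereas Corollary~\ref{cor:defect} gives $(1+\varepsilon)^s$. For a fixed $n$ and large $s$, the averaging bounds are therefore stronger than ours. Our generators are also not required to be of Tausworthe type, so the results do not bear on the polynomial form of Zaremba's conjecture.
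\end{Rem}

\end{document}
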